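\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\poi}{\mathrm{Poi}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\NN}{\mathbb{N}_0^\infty}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Possible Outcomes of Bootstrap Percolation\\ in Directed Inhomogeneous Random Graphs}
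\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bootstrap percolation with individual thresholds on sparse directed random graphs with independent edges, whose edge probabilities converge in cut norm to an integrable kernel. We determine exactly which limits the final infected set can have. They are the fixed points of the mean-field map that can be reached from zero along a continuous increasing path of subsolutions. No stability, continuity, boundedness or rank condition is imposed. For the rank one model of Detering, Meyer-Brandis and Panagiotou we determine all possible limit distributions, and under moment conditions we identify the one that occurs. With independent weights of tail index $\alpha\in(1,2)$, for example, the cascade stops at a single tangency with probability $1/\alpha$. Finally, we show that linear stability implies a law of large numbers for kernels in $L^2$, and that this fails in $L^q$ for every $q<2$.
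\end{abstract}

\section{Introduction}

In \emph{bootstrap percolation} every vertex of a graph carries a threshold, and it becomes permanently infected once that many of its in-neighbors are infected. The process goes back to \cite{CLR} and is now a standard model of default contagion among banks \cite{ACM}. On a sparse random graph one expects the final infected fraction to solve a fixed point equation. This equation may have many solutions, and we ask which of them the process can select.

Detering, Meyer-Brandis and Panagiotou \cite{DMP} considered the graph on $[n]=\{1,\dots,n\}$ in which the edge $(i,j)$ has probability $\min\{1,w_i^+w_j^-/n\}$; for the undirected case see \cite{AFP}. Their main theorem bounds the final fraction from below in terms of the first root of an explicit function $f$. It gives convergence if the weak derivative of $f$ is bounded above by a negative constant near that root, and leaves the other case open. Related work has taken three directions.
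\begin{itemize}
\item \emph{Upper bounds.} With Ritter, the same authors obtained an upper bound in terms of a second distinguished root, also for block models of finite rank and for weighted edges \cite{DMPR1,DMPR2}. When the two roots differ, this gives an interval containing the outcome.
\item \emph{General kernels.} Detering and Lin \cite{DL} proved convergence for continuous kernels on a compact type space, under a strict derivative condition. They ask about discontinuous and unbounded kernels, and about the growth conditions that such an extension needs. For the related $k$-core see \cite{Rio,BCZ}. Dhara, Pandey and Schulman \cite{DPS} show that a general cascade converges to the value predicted by the local limit if and only if it is almost local. They report that a companion paper by Chatterjee, Dhara and Schulman, which we have not seen, verifies this for classes of inhomogeneous random graphs.
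\item \emph{Fluctuations.} Central limit theorems for configuration models are proved in \cite{ABC,ACS}. Gaussian critical windows are known for $G(n,p)$ \cite{JLTV}, and for heterogeneous thresholds on homogeneous graphs of growing degree \cite{Rod}.
\end{itemize}

Our main result, Theorem~\ref{thm:main}, holds for every integrable kernel and has no stability hypothesis. It identifies a compact set $\cE$ of fixed points such that the infected set always approaches $\cE$, and every point of $\cE$ is the limit for some sequence with the given kernel. In particular, it gives a necessary and sufficient condition for the kernel to determine the final fraction. For the model of \cite{DMP} we go further. Theorem~\ref{thm:rank} lists all limit distributions, and Theorems~\ref{thm:window} and~\ref{thm:iid} say which one occurs, including cases of infinite variance. Theorem~\ref{thm:L2} answers the question of \cite{DL} on the $L^q$ scale, where the critical exponent is $q=2$.

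\paragraph{Paper \& Proof Outline}
Section~\ref{sec:results} contains the model and the results, and Section~\ref{sec:fixed} the deterministic facts about $\cE$. In Section~\ref{sec:limit} we expose the infected vertices one at a time and replace the edges by independent random resistances, an idea due to Sellke \cite{Sel} and Scalia-Tomba \cite{ST}. The exposed sets form an approximate path of subsolutions, and compactness turns it into an exact one. Section~\ref{sec:attain} constructs sequences with prescribed limits, and Section~\ref{sec:window} treats the critical window. Applications and examples follow in Section~\ref{sec:apps}. Section~\ref{sec:ext} gives extensions and states what remains open.

\section{Results \& Applications}\label{sec:results}

\paragraph{Random Graph Model}
For each $n$ let $G_n$ be the directed graph on $[n]$ that contains each edge $(i,j)$ independently with probability $p_{ij}=p_{ij}(n)$, where $p_{ii}=0$. Vertex $i$ has a deterministic threshold $c_i=c_i(n)$ in $\NN$, the one-point compactification of $\mathbb N_0$. A \emph{system} is a pair $(\kappa,c)$ of a non-negative kernel $\kappa\in L^1([0,1]^2)$ and a measurable function $c:[0,1]\to\NN$. We write $\|\kappa\|_\square=\sup_{A,B}|\int_{A\times B}\kappa|$ for the cut norm, and we identify functions that agree almost everywhere.

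\begin{definition}[Regular Sequence]\label{def:reg}
The sequence of edge probabilities and thresholds is \emph{regular with limit $(\kappa,c)$} if for each $n$ there is a partition of $[0,1]$ into sets $I_1,\dots,I_n$ of measure $1/n$ with the following property. If $\kappa_n=np_{ij}$ on $I_i\times I_j$ and $c^{(n)}=c_i$ on $I_i$, then $\|\kappa_n-\kappa\|_\square\to0$ and $c^{(n)}\to c$ in measure.
\end{definition}

This is the directed version of the setting of \cite{BJR}. For $S\subseteq[n]$ we write $\1_S$ for the indicator of $\bigcup_{i\in S}I_i$. The model of \cite{DMP} is the following special case.

\begin{definition}[Regular Vertex Sequence]
Let $p_{ij}=\min\{1,w_i^+w_j^-/n\}$ for $i\ne j$, where all weights are at least some $w_0>0$. Let $(W_n^-,W_n^+,C_n)$ be the triple $(w_i^-,w_i^+,c_i)$ of a uniformly random vertex. We speak of a \emph{regular vertex sequence with limit $F$} if this triple converges in distribution to $(W^-,W^+,C)\sim F$ and $\E[W_n^\pm]\to\E[W^\pm]<\infty$.
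\end{definition}

Such a sequence is regular. Indeed, Skorokhod's theorem realizes all the triples on $[0,1]$ with almost sure convergence, and the level sets of the $n$th triple can be cut into cells $I_i$. By Scheff\'e's lemma $W_n^+(x)W_n^-(y)\to\kappa(x,y):=W^+(x)W^-(y)$ in $L^1$. By uniform integrability, truncating at $n$ and deleting the diagonal cells costs $o(1)$. The same argument covers the model of \cite{DL}, and that of \cite{DMPR2} with unit exposures.

\paragraph{Bootstrap Percolation with Infection Thresholds}
For $S\subseteq[n]$ let $\Gamma(S)$ be the set of vertices $j$ with at least $c_j$ in-neighbors in $S$. Put $\cA_0=\Gamma(\emptyset)$ and $\cA_k=\Gamma(\cA_{k-1})$. The \emph{final infected set} $\cA_n$ is the least fixed point of $\Gamma$. We abbreviate ``with probability tending to one'' by whp.

\paragraph{Main result}
Let $\psi_r(x)=\P(\poi(x)\ge r)$, with $\psi_\infty=0$. Let $\cU$ be the set of measurable $u:[0,1]\to[0,1]$, with the metric
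\[
d(u,v)=\sup_{0\le s\le1}\Big|\int_0^s(u-v)\Big|.
\]
For a system $(\kappa,c)$ and $u\in\cU$ define
\[
\Lambda u(y)=\int_0^1\kappa(x,y)u(x)\,\dd x,\qquad \Psi u(y)=\psi_{c(y)}(\Lambda u(y)).
\]

\begin{definition}[Accessible Fixed Point]
A \emph{path} is an $L^1$-continuous family $(u_t)_{t\in[0,1]}$ in $\cU$ such that $u_0=0$, $u_s\le u_t$ for $s\le t$, and $u_t\le\Psi u_t$ for all $t$. Its endpoint $u_1$ is called \emph{accessible}. We denote by $\cE$ the set of accessible $u$ with $\Psi u=u$.
\end{definition}

The idea comes from \cite{DMPR2}, where in finite dimension the upper bound is defined through the connected component of $0$ in the set of subsolutions. By Lemma~\ref{lem:E}, the set $\cE$ is compact. It has a least element $\hat u$, which is the least fixed point of $\Psi$, and a greatest element $u^*$.

\begin{theorem}\label{thm:main}
Let $(\kappa,c)$ be any system.
\begin{enumerate}
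\item For every regular sequence with limit $(\kappa,c)$ we have $d(\1_{\cA_n},\cE)\xrightarrow{p}0$.
\item For every $u\in\cE$ there is a regular sequence with limit $(\kappa,c)$ such that $d(\1_{\cA_n},u)\xrightarrow{p}0$.
\end{enumerate}
\end{theorem}

Thus the possible limits of $n^{-1}|\cA_n|$ are exactly the numbers $\int u$ with $u\in\cE$. Moreover, $n^{-1}|\cA_n|$ converges for all regular sequences with limit $(\kappa,c)$ \emph{if and only if} $\hat u=u^*$, since otherwise we can interlace two sequences from part 2.

For a regular vertex sequence put $Z_n=n^{-1}\sum_{i\in\cA_n}w_i^+$ and
\[
f(z)=\E[W^+\psi_C(W^-z)]-z,\qquad g(z)=\E[\psi_C(W^-z)].
\]
Let $z^*=\inf\{z\ge0:f(z)<0\}$, $\cZ=\{z\in[0,z^*]:f(z)=0\}$ and $\hat z=\min\cZ$.

\begin{theorem}\label{thm:rank}
Let $F$ be the limit of a regular vertex sequence.
\begin{enumerate}
\item For every regular vertex sequence with limit $F$, the distance from $(Z_n,n^{-1}|\cA_n|)$ to the set $\{(z,g(z)):z\in\cZ\}$ tends to $0$ in probability.
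\item Let $\P(C=0)>0$, and let $Z$ be any random variable with values in $\cZ$. Then there is a regular vertex sequence with limit $F$ for which $(Z_n,n^{-1}|\cA_n|)$ converges in distribution to $(Z,g(Z))$.
\end{enumerate}
\end{theorem}

\begin{remark}
The derivative condition of \cite[Thm.~2.3]{DMP} makes $f$ strictly decreasing near $\hat z$, so that $\cZ=\{\hat z\}$. Hence part 1 contains that theorem. It also contains the bounds $g(\hat z)$ and $g(z^*)$ of \cite{DMPR1,DMPR2} for this model. It replaces the interval between them by the set $g(\cZ)$, and part 2 shows that nothing more follows from $F$ alone.
\end{remark}

Since $n^{-1}|\cA_n|-g(Z_n)\xrightarrow{p}0$, the outcome for a given sequence is decided by the distribution of $Z_n$. Let $\xi_1,\dots,\xi_n\in[0,\infty]$ be independent with $\P(\xi_j\le z)=\psi_{c_j}(w_j^-z)$ for $z\ge0$, and set
\[
Y_n(z)=\frac1n\sum_{j}w_j^+\1\{\xi_j\le z\}-z,\qquad M_n(x)=\inf_{0\le z\le x}Y_n(z),\qquad s_n=\frac1n\Big(\sum_j(w_j^+)^2\Big)^{1/2}.
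\]
Let $f_n=\E[Y_n]$. We use the following condition.
\begin{equation}\label{H}
\text{For some }\zeta\in(0,\hat z),\text{ the variables }W_n^+W_n^-\1\{C_n>\zeta W_n^-\}\text{ are uniformly integrable.}
\end{equation}
If $\hat z>0$, it holds whenever $\E[W_n^+W_n^-]\to\E[W^+W^-]<\infty$. It also holds, with no further moments, if the thresholds are bounded, or bounded by a sublinear function of the in-weight.

\begin{theorem}\label{thm:window}
Consider a regular vertex sequence that satisfies $\P(C=0)>0$ and \eqref{H}.
\begin{enumerate}
\item One can couple $G_n$ with $(\xi_j)$ so that for every $\eps>0$, whp, for all $x\ge0$,
\[
M_n(x)<-\eps s_n\quad\Longrightarrow\quad Z_n\le x\quad\Longrightarrow\quad M_n(x)\le\eps s_n.
\]
\item Suppose also that $\E[(W_n^+)^2]\to\E[(W^+)^2]<\infty$ and $\P(0<C<\infty)>0$. Let $\mathbb G$ be the continuous centered Gaussian process with covariance $\E[(W^+)^2\psi_C(W^-s)(1-\psi_C(W^-t))]$ for $s\le t$. Then
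\[
\sup_{x\ge0}\Big|\P(Z_n\le x)-\P\Big(\inf_{0\le z\le x}\big(\sqrt n f_n(z)+\mathbb G(z)\big)\le0\Big)\Big|\to0.
\]
\end{enumerate}
\end{theorem}

Nothing is assumed about the number or the order of the roots of $f$. For sampled weights and a single tangency the answer is explicit.

\begin{theorem}\label{thm:iid}
Let the triples $(w_i^-,w_i^+,c_i)$ be sampled independently from $F$. Suppose that $\P(C=0)>0$, that $\cZ=\{\hat z,z^*\}$ with $\hat z<z^*$, and that $\E[W^+W^-\1\{C>\zeta W^-\}]<\infty$ for some $\zeta\in(0,\hat z)$. Assume one of the following.
\begin{enumerate}
\item $\E[(W^+)^2]<\infty$. In this case put $\alpha=2$.
\item $\P(W^+>x)$ is regularly varying of index $-\alpha$ with $1<\alpha<2$. Moreover, the limit $\sigma(z)=\lim_{x\to\infty}\E[\psi_C(W^-z)\mid W^+>x]$ exists near $\hat z$, and is continuous and positive at $\hat z$.
\end{enumerate}
Then $n^{-1}|\cA_n|$ converges in distribution to a variable that equals $g(\hat z)$ with probability $1/\alpha$, and $g(z^*)$ otherwise.
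\end{theorem}

The condition on $\sigma$ holds if $W^+$ is independent of $(W^-,C)$, where $\sigma=g$. It also holds if $W^+=W^-$ and $C$ is bounded, where $\sigma=1$.

\paragraph{Applications}
We now ask when $\hat u=u^*$. The linearization of $\Psi$ at $\hat u$ is the operator $h\mapsto V\cdot\Lambda h$, where $V(y)=\psi'_{c(y)}(\Lambda\hat u(y))$.

\begin{theorem}\label{thm:L2}
Let $(\kappa,c)$ be a system with $\kappa\in L^2([0,1]^2)$.
\begin{enumerate}
\item If $V\Lambda$ has spectral radius less than $1$ on $L^2$, then $\hat u=u^*$.
\item If $\Lambda\1_{\{c=0\}}>0$ almost everywhere, then $\hat u=u^*$ for the system $(\lambda\kappa,c)$ for all but countably many $\lambda>0$.
\end{enumerate}
Both statements fail for a system whose kernel lies in $L^q$ for all $q<2$.
\end{theorem}

The counterexample also satisfies the derivative condition of \cite{DL}, with the constant test function. So their convergence theorem does not extend to all integrable kernels.

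\section{Accessible Fixed Points}\label{sec:fixed}

Convergence $d(u_k,u)\to0$ in $\cU$ is equivalent to $\int hu_k\to\int hu$ for all $h\in L^1$. So $(\cU,d)$ is compact, and inequalities between functions pass to $d$-limits. If $d(u_k,u)\to0$, then $\Lambda u_k\to\Lambda u$ almost everywhere, dominated by $\Lambda1$. Each $\psi_r$ is non-decreasing and $1$-Lipschitz. Therefore $\Lambda$ and $\Psi$ are monotone, and continuous from $(\cU,d)$ to $L^1$.

A \emph{$\delta$-chain} is a sequence $0=u_0\le\dots\le u_m$ in $\cU$ with $\|u_k-u_{k-1}\|_1\le\delta$, for which there are $v_0,\dots,v_m\in\cU$ with
\[
u_k\le v_k,\qquad d(v_k,\Psi u_k)\le\delta,\qquad v_m=u_m.
\]

\begin{lemma}\label{lem:chain}
If $\delta_\ell\to0$ and the endpoints of some $\delta_\ell$-chains converge to $u$ in $d$, then $u\in\cE$.
\end{lemma}
\begin{proof}
In the $\ell$th chain, and for $t\in[0,1]$, let $k$ be the largest index with $\int u_k\le t$. Put $u^\ell(t)=u_k$ and $v^\ell(t)=v_k$. Then $u^\ell(0)=0$, and $u^\ell(1)=v^\ell(1)$ is the endpoint. For $s\le t$ we have $u^\ell(s)\le u^\ell(t)$ and $\int u^\ell(t)-\int u^\ell(s)\le t-s+\delta_\ell$.

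Pass to a subsequence along which $u^\ell(t)$ has a $d$-limit $u(t)$ for every rational $t$. This family is non-decreasing, so $\|u(t)-u(s)\|_1=\int u(t)-\int u(s)\le t-s$. Continuity of $\Psi$ gives $v^\ell(t)\to\Psi u(t)$. Hence $u(t)\le\Psi u(t)$, with equality at $t=1$. The continuous extension to real $t$ is a path ending at $u$.
\end{proof}

\begin{lemma}\label{lem:E}
The set $\cE$ is compact. It contains $\hat u=\lim_k\Psi^k0$, which is the least fixed point of $\Psi$, and an element $u^*$ that dominates every accessible function.
\end{lemma}
\begin{proof}
Every element of $\cE$ is the endpoint of a $\delta$-chain for each $\delta>0$. So $\cE$ is closed by Lemma~\ref{lem:chain}.

If $u\le v\le\Psi u$, then $v\le\Psi v$. A path ending at $u$ can therefore be continued along the line segments through $\Psi u,\Psi^2u,\dots$, and then to their increasing limit, which is a fixed point. So every accessible function lies below an element of $\cE$. Taking $u=0$ gives $\hat u\in\cE$, and by induction $\Psi^k0$ lies below every fixed point.

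Choose $u^*\in\cE$ with maximal integral. The pointwise maximum of two paths is a path. If $v$ is accessible, then $u^*\vee v$ thus lies below an element of $\cE$, which forces $v\le u^*$.
\end{proof}

\begin{lemma}\label{lem:rank}
If $\kappa(x,y)=W^+(x)W^-(y)$ and $c=C$, then $\cE=\{u^z:z\in\cZ\}$, where $u^z=\psi_C(W^-z)$.
\end{lemma}
\begin{proof}
Put $z(u)=\int W^+u$. Then $\Psi u=u^{z(u)}$ and $z(u^z)=f(z)+z$. So the fixed points are the $u^z$ with $f(z)=0$. Along a path, $z(u_t)$ moves continuously from $0$ and satisfies $f(z(u_t))\ge0$. Hence it stays in $[0,z^*]$. Conversely, let $z\in\cZ$. Follow the segment from $0$ to $\Psi0=\psi_C(0)$, and then the functions $u^s$ for $0\le s\le z$. This is a path, because $\Psi u^s=u^{f(s)+s}\ge u^s$.
\end{proof}

The next lemma will show that a path cannot cross a strict barrier.

\begin{lemma}\label{lem:barrier}
Let $R$ be the operator of a non-negative kernel $\rho\in L^2([0,1]^2)$, and let $s\ge0$ be measurable. Let $(v_t)_{t\in[0,1]}$ be an $L^1$-continuous family in $\cU$ with $v_0=0$ and
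\[
v_t\le(Rv_t-s)_+\,\1_{\{s>0\}}\qquad\text{for all }t.
\]
Then $v_t=0$ for all $t$.
\end{lemma}
\begin{proof}
Let $k(y)=\|\rho(\cdot,y)\|_2$, so that $k\in L^2$ and $Rv\le k\|v\|_2$. If $\|v_t\|_2\le\delta$, then $v_t$ vanishes outside $E_\delta=\{0<s<k\delta\}$. Hence $\|v_t\|_2\le\|k\1_{E_\delta}\|_2\|v_t\|_2$. As $\delta\downarrow0$ the sets $E_\delta$ decrease to a null set, so $\|k\1_{E_\delta}\|_2<1$ for some $\delta>0$. The continuous function $t\mapsto\|v_t\|_2$ starts at $0$ and avoids $(0,\delta]$, so it vanishes.
\end{proof}

\section{Bootstrap Percolation for Regular Sequences}\label{sec:limit}

Put $S_0=\emptyset$. As long as $\Gamma(S_t)\ne S_t$, let $i_{t+1}$ be the smallest element of $\Gamma(S_t)\setminus S_t$, expose its outgoing edges, and set $S_{t+1}=S_t\cup\{i_{t+1}\}$. We always have $S_t\subseteq\Gamma(S_t)$. The procedure ends at a time $\tau$ with $S_\tau=\Gamma(S_\tau)=\cA_n$.

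Let $q_{ij}\ge0$ satisfy $p_{ij}=\min\{1,q_{ij}\}$ for $i\ne j$, and put $\lambda_j(S)=\sum_{i\in S}q_{ij}$. Let $\Pi_1,\dots,\Pi_n$ be independent Poisson counting processes of rate one, and let $T_j=\inf\{x\ge0:\Pi_j(x)\ge c_j\}$. Then $\P(T_j\le x)=\psi_{c_j}(x)$. Define
\[
\tilde\Gamma(S)=\{j:T_j\le\lambda_j(S)\}.
\]

\begin{lemma}\label{lem:couple}
There are a coupling of $G_n$ with $(\Pi_j)$ and a random set $\cB\subseteq[n]$ such that $\P(j\in\cB)\le\sum_iq_{ij}^2$ for all $j$, and $\Gamma(S_t)\triangle\tilde\Gamma(S_t)\subseteq\cB$ for all $t\le\tau$.
\end{lemma}
\begin{proof}
When $i=i_t$ is exposed, put $X'_{ij}=\Pi_j(\lambda_j(S_t))-\Pi_j(\lambda_j(S_{t-1}))$. The past has used $\Pi_j$ only up to $\lambda_j(S_{t-1})$. So, given the past, the $X'_{ij}$ are independent with laws $\poi(q_{ij})$.

For $j\ne i$, insert the edge $(i,j)$ if $X'_{ij}\ge1$. If $X'_{ij}=0$, insert it according to an independent coin, chosen so that the total probability is $p_{ij}$. This is possible because $p_{ij}\ge1-e^{-q_{ij}}$. The edge indicator $X_{ij}$ differs from $X'_{ij}$ with conditional probability $p_{ij}-q_{ij}e^{-q_{ij}}\le q_{ij}^2$. After time $\tau$, draw the outgoing edges of the remaining vertices independently. The resulting graph has the law of $G_n$.

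Let $\cB$ consist of those $j$ with $X_{ij}\ne X'_{ij}$ for some exposed $i\ne j$, and let $j\notin\cB$. As long as $j\notin S_t$, it has exactly $\Pi_j(\lambda_j(S_t))$ in-neighbors in $S_t$. So it lies in both or neither of $\Gamma(S_t)$ and $\tilde\Gamma(S_t)$. When it is selected for exposure it lies in both, and it stays in both.
\end{proof}

In the rest of this section the sequence is regular with limit $(\kappa,c)$, and $q_{ij}=p_{ij}$. A symmetric version of the next lemma appears in \cite{BJR}.

\begin{lemma}\label{lem:small}
We have $\sum_{i,j}p_{ij}^2=o(n)$.
\end{lemma}
\begin{proof}
Fix $\eps>0$ and call $(i,j)$ heavy if $p_{ij}>\eps$. Take a maximal family of heavy pairs with distinct rows and distinct columns, and let $m$ be its size. Split it into $r$ groups of size at most $\lceil n/r\rceil$. The rows and columns of each group span a rectangle in $[0,1]^2$. These rectangles are disjoint, and their union $E$ has measure at most $1/r+1/n$. Thus
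\[
\eps m/n\le\int_E\kappa_n\le r\|\kappa_n-\kappa\|_\square+\int_E\kappa.
\]
Letting $n\to\infty$ and then $r\to\infty$ shows that $m=o(n)$. By maximality, all heavy pairs lie in these $m$ rows and $m$ columns. Their entries sum to $o(n)$, again by cut norm convergence and integrability of $\kappa$. The other pairs contribute at most $\eps\sum p_{ij}=\eps\cdot O(n)$.
\end{proof}

\begin{lemma}\label{lem:lln}
We have $\max_{S\subseteq[n]}d(\1_{\tilde\Gamma(S)},\Psi\1_S)\xrightarrow{p}0$.
\end{lemma}
\begin{proof}
For a non-negative $x\in L^1$ put $H_nx(y)=\1\{T_j\le x(y)\}$ for $y\in I_j$. The integral $\int_0^sH_nx$ is a sum of $n$ independent terms in $[0,1/n]$. Its mean $\int_0^s\psi_{c^{(n)}}(x)$ converges to $\int_0^s\psi_c(x)$, since $r\mapsto\psi_r(x)$ is continuous on $\NN$. Chebyshev's inequality and the Lipschitz dependence on $s$ give
\begin{equation}\label{eq:fixedx}
d(H_nx,\psi_c(x))\xrightarrow{p}0\qquad\text{for each fixed }x.
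\end{equation}

Let $\Lambda_n$ be the operator of $\kappa_n$. Then $\1_{\tilde\Gamma(S)}=H_n\Lambda_n\1_S$ and $\|\Lambda_n\1_S-\Lambda\1_S\|_1\le2\|\kappa_n-\kappa\|_\square$. Fix $\eps\in(0,1)$. The set $\Lambda\cU$ is compact in $L^1$. So there are $x_1,\dots,x_m\in\Lambda\cU$ such that, for large $n$ and every $S$, some $x_k$ is within $\eps^2$ of both $\Lambda\1_S$ and $\Lambda_n\1_S$. Outside a set of measure at most $\eps$ we then have
\[
H_n\big((x_k-\eps)_+\big)\le\1_{\tilde\Gamma(S)}\le H_n(x_k+\eps).
\]
Apply \eqref{eq:fixedx} to these $2m$ bounding functions and use that $\psi_r$ is $1$-Lipschitz. This gives $d(\1_{\tilde\Gamma(S)},\Psi\1_S)\le3\eps+o_p(1)$, uniformly in $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Lemmas~\ref{lem:couple} and~\ref{lem:small} give $\E|\cB|=o(n)$. Together with Lemma~\ref{lem:lln} this shows that $\max_{t\le\tau}d(\1_{\Gamma(S_t)},\Psi\1_{S_t})\xrightarrow{p}0$. So for every $\delta>0$, whp the functions $u_t=\1_{S_t}$ form a $\delta$-chain, with $v_t=\1_{\Gamma(S_t)}$ and endpoint $\1_{\cA_n}$. By Lemma~\ref{lem:chain} and compactness of $\cU$, for each $\eps>0$ there is $\delta>0$ such that all $\delta$-chains end within distance $\eps$ of $\cE$.
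\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}, part 1]
We have $Z_n=\int W_n^+\1_{\cA_n}=\int W^+\1_{\cA_n}+o(1)$. The map $u\mapsto(\int W^+u,\int u)$ is $d$-continuous and sends $u^z$ to $(z,g(z))$ for $z\in\cZ$. Now apply part 1 of Theorem~\ref{thm:main} and Lemma~\ref{lem:rank}.
\end{proof}

\section{Attaining the Limits}\label{sec:attain}

\subsection{Proof of Theorem~\ref{thm:main}, part 2}

Let $u\in\cE$ be the endpoint of the path $(u_t)$. We weaken the kernel slightly, and let a small set of initially infected vertices supply almost all of the infection that is lost at $u$. Fix $\eta\in(0,1)$ and let $J=[0,\eta]$. Define
\[
\rho(x,y)=\min\{\kappa(x,y),1/\eta\}\,\1\{x\notin J\},\qquad\kappa_0=(1-\eta)\rho.
\]
Denote the corresponding operators by $R$ and $\Lambda_0$, and put $h=(\Lambda-\Lambda_0)u$. Then $h\ge\eta\Lambda u$, and $\|h\|_1\le\|\kappa-\kappa_0\|_1\to0$ as $\eta\to0$.

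\emph{Step 1: a lower bound.} For $\beta\in(0,1]$ let $\Phi_\beta v=\psi_c(\Lambda_0v+\beta h)$, and let $\hat v_\beta=\lim_k\Phi_\beta^k0$. Since $\Phi_1u=u$, we have $\hat v_\beta\le u$. As $\beta\uparrow1$, these functions increase to a fixed point $v\le u$ of $\Phi_1$. We claim that $v=u$. Using $\Lambda-\Lambda_0\ge\eta R$ we get
\[
\Lambda u_t-\Lambda_0v-h=\Lambda_0(u_t-v)-(\Lambda-\Lambda_0)(u-u_t)\le R(u_t-v)-\eta R(u-v).
\]
Put $v_t=(u_t-v)_+$ and $s=\eta R(u-v)$. As $u_t\le\psi_c(\Lambda u_t)$, it follows that $v_t\le(Rv_t-s)_+$. Where $s=0$ we have $Rv_t\le R(u-v)=0$, so $v_t=0$ there. Lemma~\ref{lem:barrier} gives $v_1=0$, as claimed. From now on fix $\beta<1$ with $\|u-\hat v_\beta\|_1\le\eta$.

\emph{Step 2: a perturbed system.} Let $D=\{y\notin J:\Lambda u(y)=0,\ 0<c(y)<\infty\}$. Note that $u=0$ on $D$. Put
\[
\kappa'(x,y)=\kappa_0(x,y)+\beta\eta^{-1}\1_J(x)h(y).
\]
Let $c'=0$ on $J$ and $c'=c$ elsewhere. Let $c''=\infty$ on $D$ and $c''=c'$ elsewhere. We show that every accessible fixed point $v'$ of $(\kappa',c'')$ satisfies
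\begin{equation}\label{eq:squeeze}
\hat v_\beta\le v'\le u+\1_J,\qquad\text{and hence}\qquad\|v'-u\|_1\le2\eta.
\end{equation}
Write $\Lambda'$ for the operator of $\kappa'$. Since $v'=1$ on $J$, we have $\Lambda'v'=\Lambda_0v'+\beta h$. Induction now gives $\Phi_\beta^k0\le v'$ for all $k$; on $D$ the left side is at most $u=0$. This is the lower bound.

For the upper bound let $(v'_t)$ be a path of $(\kappa',c'')$, and put $e_t=(v'_t-u)_+\1_{J^c}$. Since $\kappa_0(x,y)=0$ for $x\in J$,
\[
\Lambda'v'_t\le\Lambda_0u+\Lambda_0e_t+\beta h\le\Lambda u+Re_t-(1-\beta)h.
\]
Outside $J$ we have $c''\ge c$, so $e_t\le(Re_t-(1-\beta)h)_+$. If $y\notin J$ and $h(y)=0$, then $\Lambda u(y)=0$, so $c''(y)\in\{0,\infty\}$. In the first case $u(y)=1$, and in the second $v'_t(y)=0$. Either way $e_t(y)=0$. Lemma~\ref{lem:barrier} gives $e_t=0$, which proves \eqref{eq:squeeze}.

\emph{Step 3: discretization.} Let $I_i=((i-1)/n,i/n]$ and $p_{ij}=\min\{1,n\int_{I_i\times I_j}\kappa'\}$ for $i\ne j$. Then $\kappa_n\to\kappa'$ in $L^1$. Choose thresholds $c_i$ and a set $D_n\subseteq[n]$, with $c_j\ge1$ on $D_n$, such that $(c^{(n)},\1_{D_n})=(c',\1_D)$ outside a set of measure $o(1)$.

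We have $\kappa'(x,y)=0$ for almost all $(x,y)$ with $y\in D$, $x\notin D$ and $c'(x)<\infty$. For $x\in J$ this holds because $h=0$ on $D$. For $x\notin J$ it holds because $u(x)>0$ while $\Lambda u(y)=0$. We may therefore reset $p_{ij}=0$ whenever $j\in D_n$, $i\notin D_n$ and $c_i<\infty$, and still have $\kappa_n\to\kappa'$ in $L^1$.

Now no vertex of $D_n$ is ever infected. So $\cA_n$ is unchanged if the thresholds on $D_n$ are raised to $\infty$, and that change yields a regular sequence with limit $(\kappa',c'')$. By part 1 and \eqref{eq:squeeze}, whp $d(\1_{\cA_n},u)\le3\eta$.

Finally, $\|\kappa'-\kappa\|_1\le2\|\kappa-\kappa_0\|_1$, and $c'=c$ outside $J$. Letting $\eta=\eta(n)$ tend to $0$ slowly enough gives the required sequence. \qed

\subsection{Proof of Theorem~\ref{thm:rank}, part 2}

We first let $Z$ take values $z_1<\dots<z_m$ in $\cZ$ with probabilities $\pi_1,\dots,\pi_m>0$. Note that $z_1>0$. Fix $\eps>0$ such that $z_1$ and all gaps $z_{a+1}-z_a$ exceed $6\eps$. For $\theta\in Q=[-2\eps,\eps]^{m-1}$ and $r\in\mathbb N$ put
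\[
b_\theta(z)=z_1-\eps+\sum_{a<m}(z_{a+1}-z_a)\,\psi_r\Big(\frac{rz}{z_a+\theta_a}\Big).
\]
As $r\to\infty$, the $a$th factor $\psi_r$ tends to $\1\{z>z_a+\theta_a\}$, uniformly over $\theta$ and over $z$ with $|z-z_a-\theta_a|\ge\eps/4$. So we can fix a large $r$ such that for all $\theta\in Q$:
\begin{enumerate}
\item[(i)] $b_\theta(z)>z$ for all $z\in[0,z_m]$ at distance at least $2\eps$ from $\{z_1,\dots,z_m\}$;
\item[(ii)] if $\theta_a=-2\eps$, then $b_\theta(z)>z$ on $[z_a-2\eps,z_a+2\eps]$;
\item[(iii)] if $\theta_a=\eps$, or if $a=m$, then $b_\theta(z_a)<z_a$.
\end{enumerate}

Let $w=\max\{w_0,z_m\}$, and let $B_\theta$ be the following law of a triple. It equals $(w,w,0)$ with probability $(z_1-\eps)/w$. For $a<m$ it equals $(r/(z_a+\theta_a),w,r)$ with probability $(z_{a+1}-z_a)/w$. Otherwise it equals $(w,w,\infty)$. For large $r$ all these weights are at least $w_0$. For $\eta\in(0,1)$, the function $f$ of the mixture $(1-\eta)F+\eta B_\theta$ is
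\[
(1-\eta)f(z)+\eta\,(b_\theta(z)-z).
\]
Recall that $f\ge0$ on $[0,z_m]$ and $f(z_a)=0$. By (i) and (iii), the set $\cZ$ of the mixture lies within distance $2\eps$ of $\{z_1,\dots,z_m\}$. It avoids $[z_a-2\eps,z_a+2\eps]$ if $\theta_a=-2\eps$, and it lies below $z_a$ if $\theta_a=\eps$.

Take the member with $\lfloor(1-\eta)n\rfloor$ vertices of a fixed regular vertex sequence with limit $F$. Complete it to $n$ vertices in the proportions given by $B_\theta$, so that only in-weights depend on $\theta$. Then $h_a(\theta)=\P(Z_n>z_a-3\eps)$ is continuous on $Q$ for each $n$. Part 1 applies along any convergent sequence of parameters. So the following hold uniformly in $\theta$ as $n\to\infty$:
\[
h_1\to1,\qquad h_a-h_{a+1}\to0\ \text{ on }\{\theta_a=-2\eps\},\qquad h_{a+1}\to0\ \text{ on }\{\theta_a=\eps\}.
\]
Let $\beta_a=\sum_{b>a}\pi_b/\sum_{b\ge a}\pi_b\in(0,1)$. If $\gamma_n\to0$ slowly enough, then the continuous function
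\[
h_{a+1}(\theta)-\beta_ah_a(\theta)-\gamma_n(1+2\theta_a/\eps)
\]
is non-negative on the face $\theta_a=-2\eps$ and non-positive on the face $\theta_a=\eps$, for each $a<m$. The Poincar\'e--Miranda theorem \cite{Kul} states that $m-1$ continuous functions on a box with these sign conditions have a common zero. At such a zero $\theta(n)$ we obtain $h_a\to\sum_{b\ge a}\pi_b$ for every $a$. Hence $\P(|Z_n-z_a|<3\eps)\to\pi_a$.

A general $Z$ is the weak limit of variables $Z^{(k)}$ with finitely many values in $\cZ$. Run the construction for $Z^{(k)}$ with $\eps_k\to0$. Then choose $\eta_k\to0$ so small that $\eta_k$ times the largest weight in the laws $B_\theta$ tends to $0$. If $k=k(n)$ grows slowly enough, the added vertices have number and total weight $o(n)$. We obtain a regular vertex sequence with limit $F$ for which $Z_n\to Z$ in distribution. Part 1 gives the joint convergence. \qed

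\section{The Critical Window}\label{sec:window}

Here we use Lemma~\ref{lem:couple} with $q_{ij}=w_i^+w_j^-/n$ and $\xi_j=T_j/w_j^-$. Put $\mu(S)=n^{-1}\sum_{i\in S}w_i^+$ and $\mu_t=\mu(S_t)$. Then
\[
\mu(\tilde\Gamma(S_t))=Y_n(\mu_t)+\mu_t,\qquad\P(j\in\cB)\le\min\{1,(w_j^-s_n)^2\}.
\]
Regularity gives $\max_jw_j^\pm=o(n)$, and so $s_n\to0$. Since $Y_n(z)$ has variance at most $s_n^2$ and $Y_n(z)+z$ is monotone, $Y_n\to f$ in probability, uniformly on compact sets. Likewise $f_n\to f$ uniformly on compact sets.

\begin{proof}[Proof of Theorem~\ref{thm:window}, part 1]
Fix $\zeta<\zeta_1<\zeta_2<z_0<\hat z$. Let $t_0$ be the first $t$ with $\mu_t\ge\zeta_2$, and put
\[
\Delta=\max_{t_0\le t\le\tau}\mu\big(\Gamma(S_t)\triangle\tilde\Gamma(S_t)\big),
\]
with $\Delta=0$ if $t_0$ does not exist. We first show that $\E[\Delta]=o(s_n)$. Since $\min\{1,x^2\}\le x\min\{1,x\}$, the vertices with $c_j>\zeta w_j^-$ contribute at most
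\[
s_n\,\E\big[W_n^+W_n^-\min\{1,W_n^-s_n\}\1\{C_n>\zeta W_n^-\}\big],
\]
which is $o(s_n)$ by \eqref{H}.

A vertex with $c_j\le\zeta w_j^-$ contributes only if it lies in $\cB$ and is missing from $\Gamma(S_{t_0})$ or from $\tilde\Gamma(S_{t_0})$. By uniform integrability, the vertices with $w_i^+>n/\max_kw_k^-$ have total $\mu$-mass $o(1)$. So for large $n$, if $j\notin\Gamma(S_{t_0})$, then $\sum_{i\in S_{t_0}}p_{ij}\ge\zeta_1w_j^-$ while $\sum_{i\in S_{t_0}}X_{ij}<\zeta w_j^-$. For $\beta>0$ the process
\[
\exp\Big(\sum_{i\in S_t}\big((1-e^{-\beta})p_{ij}-\beta X_{ij}\big)\Big)
\]
is a supermartingale. Taking $\beta$ small, we see that this event has probability at most $e^{-\gamma w_j^-}$, with $\gamma=(1-e^{-\beta})\zeta_1-\beta\zeta>0$. If $j\notin\tilde\Gamma(S_{t_0})$, then $\Pi_j(\zeta_2w_j^-)<\zeta w_j^-$, and the same bound holds by Chernoff's inequality. For $w=w_j^-$ we have
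\[
\min\{(ws_n)^2,2e^{-\gamma w}\}\le(ws_n)^{3/2}(2e^{-\gamma w})^{1/4}=O(s_n^{3/2})
\]
uniformly in $w$. So these vertices contribute $O(s_n^{3/2})$ in total, and $\E[\Delta]=o(s_n)$.

Whp we have $\Delta\le\eps s_n$, $Z_n>z_0>\mu_{t_0}$, and $Y_n>0$ on $[0,z_0]$. Assume that all of this holds. As $Z_n=\mu_\tau=\mu(\Gamma(S_\tau))$, we get $Y_n(Z_n)\le\Delta$, which gives the second implication. If $z_0\le z<Z_n$, choose $t\ge t_0$ with $\mu_t\le z<\mu_{t+1}$. Since $S_{t+1}\subseteq\Gamma(S_t)$,
\[
Y_n(z)+z\ge Y_n(\mu_t)+\mu_t\ge\mu(\Gamma(S_t))-\Delta\ge\mu_{t+1}-\Delta>z-\Delta.
\]
So $Z_n>x$ implies $M_n(x)\ge-\Delta$, which gives the first implication.
\end{proof}

For the remaining proofs let the pairs $(w_j^+,\xi_j)$ be independent, with fixed or random weights. Put $\tilde Y_n=Y_n-\E[Y_n]$. For $I=(a,b]$ let $\osc_I=\sup_{z\in I}|\tilde Y_n(z)-\tilde Y_n(a)|$. For $q\ge1$ there is a constant $K_q$ with
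\begin{equation}\label{eq:osc}
\E[\osc_I^q]\le K_q\,n^{-q}\,\E\Big[\Big(\sum_j(w_j^+)^2\1\{\xi_j\in I\}\Big)^{q/2}\Big].
\end{equation}
To see this, symmetrize with independent signs and condition on the pairs. After ordering by $\xi_j$, the supremum is at most the largest absolute partial sum of a Rademacher series. The inequalities of L\'evy and Khintchine then apply \cite{LT}.

\begin{proof}[Proof of Theorem~\ref{thm:window}, part 2]
Let $L=\E[W^+]+1$. The variables $(W_n^+)^2$ are uniformly integrable, so $\max_j(w_j^+)^2=o(n)$. By Lindeberg's theorem, the finite-dimensional distributions of $\sqrt n\,\tilde Y_n$ converge to those of $\mathbb G$. By \eqref{eq:osc},
\[
\limsup_n\E[(\sqrt n\,\osc_I)^4]\le K_4\,\nu(I)^2,\qquad\nu((a,b])=\E\big[(W^+)^2(\psi_C(W^-b)-\psi_C(W^-a))\big].
\]
The measure $\nu$ is finite and has no atoms. Summing over a fine partition of $(0,L]$ gives tightness with a continuous limit. So $\sqrt n\,\tilde Y_n$ and $\mathbb G$ can be coupled so that their uniform distance on $[0,L]$ tends to $0$ in probability.

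For $x\le z_0$ both probabilities in the theorem tend to $0$, and for $x\ge L$ both tend to $1$. For $x\in[z_0,L]$ the interval $[0,z_0]$ is whp irrelevant to both infima. Put $U_{n,x}=\inf_{z_0\le z\le x}(\sqrt nf_n(z)+\mathbb G(z))$. Since $\sqrt n\,s_n$ is bounded, part 1 gives, for each $\eps>0$ and uniformly in $x\in[z_0,L]$,
\[
\P(U_{n,x}<-\eps)-o(1)\le\P(Z_n\le x)\le\P(U_{n,x}\le\eps)+o(1).
\]

It remains to bound $\P(|U_{n,x}|\le\eps)$. Let $\chi$ be $\mathbb G(z_0)$ divided by its standard deviation, and put $h(z)=\E[\chi\,\mathbb G(z)]$. The covariance formula and $\P(0<C<\infty)>0$ give $h\ge h(L)>0$ on $[z_0,L]$. The process $\mathbb G-\chi h$ is independent of $\chi$. Given this process, $U_{n,x}$ increases in $\chi$ with slope at least $h(L)$. Hence $\P(|U_{n,x}|\le\eps)\le\eps/h(L)$ for all $n$ and $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
By the strong law of large numbers, the sample is almost surely a regular vertex sequence satisfying \eqref{H}. So part 1 of Theorems~\ref{thm:rank} and~\ref{thm:window} holds conditionally on the sample, and hence unconditionally. From now on expectations include the sampling, so that $\E[Y_n]=f$. Let $(W^+,\xi)$ be a copy of $(w_1^+,\xi_1)$. Put $a_n=\sqrt n$ if $\alpha=2$, and otherwise choose $a_n$ with $n\P(W^+>a_n)\to1$.

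Since $f(\hat z)=0$, the variable $nY_n(\hat z)$ is the centered sum of $n$ independent copies of $W^+\1\{\xi\le\hat z\}$. If $\alpha<2$, the tail of this variable is asymptotic to $\sigma(\hat z)\P(W^+>x)$. By the classical limit theorems, $nY_n(\hat z)/a_n$ converges in distribution to a non-degenerate centered variable $X$. It is normal if $\alpha=2$, and spectrally positive $\alpha$-stable otherwise. Such a variable has a density and satisfies $\P(X<0)=1/\alpha$ \cite{Zol}.

Let $I=(\hat z-\delta,\hat z+\delta]$ with small $\delta<z^*-\hat z$. Splitting the sum at $a_n$ gives
\[
\E\Big[\Big(\sum_j(w_j^+)^2\1\{\xi_j\in I\}\Big)^{1/2}\Big]\le\big(n\E[(W^+)^2;W^+\le a_n,\xi\in I]\big)^{1/2}+n\E[W^+;W^+>a_n,\xi\in I].
\]
The right side is at most $(\omega(\delta)+o(1))a_n$, where $\omega(\delta)\to0$ as $\delta\to0$. For $\alpha=2$ this follows from dominated convergence. For $\alpha<2$, Karamata's theorem \cite{BGT} allows us to take $\omega(\delta)$ to be a constant multiple of $(\sigma(\hat z+\delta)-\sigma(\hat z-\delta))^{1/2}$. The same estimate without the restriction $\xi\in I$ shows that $ns_n/a_n$ is tight.

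Whp $Y_n$ is bounded below by a positive constant on $[0,\hat z-\delta]$. Since $f\ge0=f(\hat z)$ on $I$, we also have
\[
Y_n(\hat z)-2\,\osc_I\le\inf_IY_n\le Y_n(\hat z).
\]
Combining this with part 1 of Theorem~\ref{thm:window}, \eqref{eq:osc} and Markov's inequality, we get for every $\gamma>0$
\[
\frac1\alpha\le\liminf_n\P(Z_n\le\hat z+\delta)\le\limsup_n\P(Z_n\le\hat z+\delta)\le\P(X\le\gamma)+\frac{2K_1\omega(\delta)}{\gamma}.
\]
The two middle terms do not depend on $\delta$, because $Z_n$ concentrates on $\{\hat z,z^*\}$. Now let $\delta\to0$ and then $\gamma\to0$.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Square Integrable Kernels}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
For part 1 suppose that $u^*\ne\hat u$, and let $(u_t)$ be a path ending at $u^*$. By continuity, there are functions $v=(u_t-\hat u)_+\ne0$ with arbitrarily small $L^2$ norm. The derivatives $\psi_r'$ take values in $[0,1]$ and are $1$-Lipschitz, so
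\[
v\le\Psi(\hat u+v)-\Psi\hat u\le V\Lambda v+e,\qquad e=\Lambda v\cdot\min\{1,\Lambda v\}.
\]
Let $k(y)=\|\kappa(\cdot,y)\|_2$. Then $k\in L^2$ and $\Lambda v\le k\|v\|_2$, so $\|e\|_2=o(\|v\|_2)$ by dominated convergence. Since $V\Lambda$ is positive with spectral radius less than $1$, iterating the inequality gives $v\le(1-V\Lambda)^{-1}e$. Hence $\|v\|_2=o(\|v\|_2)$, a contradiction.

For part 2 write $\hat u_\lambda$ and $u^*_\lambda$ for the extreme elements of $\cE$ in the system $(\lambda\kappa,c)$. Let $\lambda<\lambda'$, and let $(u_t)$ be a path for $\lambda$. Then $v_t=(u_t-\hat u_{\lambda'})_+$ satisfies
\[
v_t\le\big(\lambda\Lambda v_t-(\lambda'-\lambda)\Lambda\hat u_{\lambda'}\big)_+,
\]
and $\Lambda\hat u_{\lambda'}\ge\Lambda\1_{\{c=0\}}>0$. Lemma~\ref{lem:barrier} gives $u^*_\lambda\le\hat u_{\lambda'}$. So the open intervals $(\int\hat u_\lambda,\int u^*_\lambda)$ are pairwise disjoint, and only countably many are non-empty. The last assertion of the theorem is Example~\ref{ex:chain}.
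\end{proof}

\subsection{Examples}

In the first example the cascade starts in arbitrarily small sets, which the linearization does not detect.

\begin{example}\label{ex:chain}
For $k\ge1$ let $B_k=(2^{-k},2^{1-k}]$. Put $\kappa=10\cdot2^{k+1}$ on $B_{k+1}\times B_k$, and $\kappa=0$ elsewhere. Then $\int\kappa^q=\sum_k(10\cdot2^{k+1})^q2^{-2k-1}$, which is finite exactly for $q<2$. On $B_k$ the function $\Lambda u$ equals ten times the average of $u$ over $B_{k+1}$. Let $c=0$ on a fraction $p=10^{-4}$ of each block, and $c=2$ elsewhere. Then $\Lambda\1_{\{c=0\}}=10p>0$. Consider the system $(\lambda\kappa,c)$ for any $\lambda\in[1,2]$.

If all block averages of $u$ are at most $2p$, then those of $\Psi u$ are at most $p+(40p)^2/2\le2p$. So $\int\hat u\le2p$ and $V\le40p$. The operator $\lambda\Lambda$ has norm at most $20\sqrt2$ on $L^2$, and at most $20$ on $L^\infty$. Hence the linearization at $\hat u$ has norm less than $1/8$ on both spaces.

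On the other hand, $u_t=\frac12\1_{[0,t]}$ is a path. Indeed, if $y\le t$ and $y\in B_k$, then $B_{k+1}\subseteq[0,t]$, so $\Psi u_t(y)\ge\psi_2(5)>0.95$. Thus $u^*\ge\Psi u_1>0.95$. By Theorem~\ref{thm:main}, for every $\lambda\in[1,2]$ the final fraction converges to at most $0.0002$ along one regular sequence, and to more than $0.95$ along another.
\end{example}

In the second example $f$ and $g$ stay fixed, while the outcome depends on the tail of $W^+$.

\begin{example}
Let $W^-=10$, let $\P(C=0)=p=1-\P(C=2)$, and let $W^+$ be independent of $C$ with mean $1$. Then $f(z)=p+(1-p)\psi_2(10z)-z$ and $g(z)=f(z)+z$. The function $f$ is strictly convex on $[0,1/10]$ and strictly concave afterwards, and $f(1/2)>0$. There is exactly one $p$ with $\min_{[0,1/2]}f=0$. For this $p$ we have $\cZ=\{\hat z,z^*\}$ with $\hat z\le1/10$ and $z^*>1/2$.

Sample the vertices independently. By Theorem~\ref{thm:iid}, more than half of them become infected with limiting probability $1/2$ if $W^+$ has finite variance. If $W^+$ has a power-law density with exponent $\beta\in(2,3)$, this probability is $(\beta-2)/(\beta-1)$.
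\end{example}

\section{Extensions}\label{sec:ext}

Suppose that vertex $i$ has a relevance $r_i\ge0$, as in \cite{DMP}, and that the associated step functions converge in $L^1$ to $r$. Since $u\mapsto\int ru$ is $d$-continuous, Theorem~\ref{thm:main} shows that $n^{-1}\sum_{i\in\cA_n}r_i$ approaches the set $\{\int ru:u\in\cE\}$ in probability.

The exploration in Section~\ref{sec:limit} needs only the edges from $i_t$ to vertices outside $S_t$, so it never examines a pair twice. For symmetric $(p_{ij})$, the set $\cA_n$ therefore has the same law in the directed and in the undirected graph. All results except the two constructions of Section~\ref{sec:attain} carry over to undirected graphs.

Two questions remain open. First, for general kernels we have determined all limit points, but not all limit distributions. Not every distribution on $\cE$ occurs. The set $\cA_n$ is increasing in the edges, so Harris' inequality excludes the uniform distribution on two incomparable fixed points. Second, Theorems~\ref{thm:main} and~\ref{thm:rank} need no moment assumptions beyond integrability, but our identification of the distribution for a given sequence uses rank one and \eqref{H}. We do not determine that distribution without them.

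\end{document}
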